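\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ur}{\mathrm{ur}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
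\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ogus's conjecture on $F$-isocrystals via rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ogus conjectured that the Gauss--Manin connection of a family with analytically good reduction comes from a canonical $F$-isocrystal on any regular model of the base.
Guo recently proved this by prismatic methods.
We give a short proof in the same generality.
The main step is that convergent isocrystals are unchanged by a normalized admissible blow-up of a regular formal scheme, because the fibers of the blow-up are simply connected and rationally chain connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ogus's conjecture}
Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$.
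To a smooth proper morphism $f\colon Y\to X$ of $p$-adic formal $\cO_K$-schemes, Ogus \cite{Ogu84} attached convergent $F$-isocrystals on the special fiber $X_k$.
Their values on $X$ are the de Rham cohomology bundles $\mathrm{H}^i_\dR(Y_\eta/X_\eta)$ of the rigid generic fiber.
These bundles depend only on $f_\eta$, whereas the construction of the $F$-isocrystals uses both formal models.
Ogus asked to what extent the models matter.

\begin{definition}
A proper smooth morphism $Y_\eta\to X_\eta$ has \emph{analytically good reduction} if it extends to a smooth morphism $f\colon Y\to X'$ of formal models.
Here $X'$ is any model of $X_\eta$, and may be singular.
\end{definition}

\begin{conjecture}[{\cite[Conj.\ 5.1]{Ogu84}}]\label{conj}
If $X$ is regular and $Y_\eta\to X_\eta$ has analytically good reduction, then the Gauss--Manin connection on $\mathrm{H}^i_\dR(Y_\eta/X_\eta)$ comes from a canonical $F$-isocrystal on $X_k$, for every $i$.
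\end{conjecture}

Ogus constructed the underlying isocrystal for smooth $X$.
He also proved the conjecture for $\dim X\le 2$, using resolution of singularities and the work of Gillet--Messing \cite{GM87}; see the account in \cite[\S 1.1]{Guo26}.
The general case is the main result of Guo \cite{Guo26}, who shows moreover that the $F$-isocrystal is independent of $f$ and functorial in $Y_\eta$.
The purpose of this article is to give a simpler proof of Guo's theorem.

We state it in a form that characterizes the $F$-isocrystal.
Let $s\colon\Spf(\cO_L)\to X$ be a \emph{classical point}, that is, $L/K$ is finite.
Let $k_L$ be the residue field of $L$, and put $L_0=W(k_L)[1/p]$.
An $F$-isocrystal $\cE$ on $X_k$ has a value $\cE_X$, which is a bundle with connection on $X_\eta$.
Its pullback to $\Spec(k_L)$ is an $L_0$-vector space $\cE_{s,0}$ with Frobenius, and the fiber of $\cE_X$ at $s$ is $\cE_{s,0}\otimes_{L_0}L$.
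On the other side, let $Y_s$ be the fiber of $Y_\eta$ at $s$.
The de Rham comparison isomorphism \cite[Cor.\ 1.8]{Sch13} gives an inclusion
\[
\mathrm{D}^i(Y_s):=\mathrm{D}_\crys\bigl(\mathrm{H}^i_\et(Y_{s,\overline{L}},\mathbb{Q}_p)\bigr)\subset \mathrm{H}^i_\dR(Y_s/L),
\]
which is functorial in the rigid space $Y_s$.

\begin{maintheorem}[Canonical $F$-isocrystal]\label{thm:A}
Let $X$ be a regular $p$-adic formal scheme over $\cO_K$, let $Y_\eta\to X_\eta$ be proper and smooth with analytically good reduction, and let $i\in\mathbb{N}$.
There are a convergent $F$-isocrystal $\cE=\cE^i(Y_\eta)$ on $X_k$ and a horizontal isomorphism $\iota\colon\cE_X\xrightarrow{\sim}\mathrm{H}^i_\dR(Y_\eta/X_\eta)$ with the following property:
\begin{itemize}
\item[$(\ast)$] at each classical point $s$, the map $\iota$ restricts to a Frobenius equivariant isomorphism $\cE_{s,0}\xrightarrow{\sim}\mathrm{D}^i(Y_s)$.
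\end{itemize}
Moreover:
\begin{enumerate}[label=\upshape(\roman*)]
\item \emph{Uniqueness:} Property $(\ast)$ determines $(\cE,\iota)$ up to unique isomorphism. In particular, the pair does not depend on a model $f\colon Y\to X'$.
\item \emph{Functoriality:} For an $X_\eta$-morphism $g\colon Y'_\eta\to Y_\eta$ of such families, the map $g^*$ on de Rham cohomology comes from a unique morphism $\cE^i(Y_\eta)\to\cE^i(Y'_\eta)$ of $F$-isocrystals.
\item \emph{Pullbacks:} The pair $(\cE,\iota)$ commutes with pullback along morphisms of regular formal $\cO_K$-schemes.
\end{enumerate}
\end{maintheorem}

\subsection{Birational invariance of isocrystals}
By a \emph{normal modification} of $X$ we mean the normalization of an admissible blow-up.
In Conjecture~\ref{conj} one may take $X'$ to be a normal modification of $X$, and then crystalline cohomology provides an $F$-isocrystal on $X'_k$.
The problem is to descend it to $X_k$.
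We show that every isocrystal descends, whether or not it comes from geometry or has a Frobenius structure.

\begin{maintheorem}[Birational invariance]\label{thm:B}
Let $X$ be regular and let $\pi\colon X'\to X$ be a normal modification.
Then pullback gives equivalences of the categories of convergent isocrystals and of convergent $F$-isocrystals,
\[
\Isoc(X_k)\xrightarrow{\sim}\Isoc(X'_k),\qquad \Isoc^\varphi(X_k)\xrightarrow{\sim}\Isoc^\varphi(X'_k).
\]
\end{maintheorem}

The idea is as follows.
Two points $a,b$ in a fiber of $\pi$ can be joined by a chain of rational curves.
An isocrystal $\cE$ is constant on $\mathbb{P}^1$, so the chain identifies $\cE_a$ with $\cE_b$.
Trees of rational curves lift to characteristic $0$, and this makes the identification a morphism of isocrystals when the chain moves or degenerates.
The identification does not depend on the chain, because the fibers of $\pi$ are simply connected.
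It is therefore a descent datum, and Ogus's proper descent theorem applies.

Canonicity is reduced to the known case of a point by the next result.

\begin{maintheorem}[Pointwise criterion for morphisms]\label{thm:C}
Let $X$ be regular, let $\cE,\cG\in\Isoc^\varphi(X_k)$, and let $v\colon\cE_X\to\cG_X$ be horizontal.
Assume that at each classical point $s$, the map $v$ restricts to a Frobenius equivariant map $\cE_{s,0}\to\cG_{s,0}$.
Then $v$ comes from a unique morphism $\cE\to\cG$ of $F$-isocrystals.
\end{maintheorem}

\begin{remark}[Comparison with the prismatic proof]
Guo starts from the local system $R^if_{\eta,*}\mathbb{Z}_p$.
He constructs prismatic period sheaves and a prismatic Riemann--Hilbert functor, proves purity and local freeness theorems for Frobenius modules over regular prisms, and uses the pointwise criterion of \cite{GY24} and the prismatic classification of crystalline local systems.
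None of this is needed here.
Besides the foundations in \cite{Ogu84}, our main inputs for existence are Zariski--Nagata purity and the properness of the stack of stable maps.
We use $p$-adic Hodge theory only for canonicity, and only over a point.
On the other hand, we do not reprove the integral results of \cite{Guo26}, or its results on general local systems.
\end{remark}

\begin{remark}[Earlier work]
Connecting the points over a regular point by rational curves goes back to the connectedness theorems of Murre \cite{Mur58} and Chow \cite{Cho59}; we prove the version we need in Proposition~\ref{prop:rcc}.
Lemma~\ref{lem:malcev} is a variant of the residual finiteness argument of Malcev and Grothendieck \cite{Gro70}.
It belongs with de Jong's conjecture on isocrystals over simply connected varieties \cite{ES18}, and isocrystals trivialized by proper covers are the subject of recent work of Langer--Zhang \cite{LaZ26}.
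We claim no novelty for these two statements.
Families of chains through a fixed point are familiar from the work of Campana and Koll\'ar on fundamental groups, and testing $p$-adic assertions at classical points is a theme of \cite{GY24}.
We know of no earlier reference for Theorem~\ref{thm:B} in arbitrary dimension.
\end{remark}

\subsection{Convention}
Put $W=W(k)$ and $K_0=W[1/p]$.
Fix an algebraic closure $\Kb$ of $K$, with residue field $\kb$, and let $K_0^\ur\subset\Kb$ be the maximal unramified extension of $K_0$.
Formal schemes are $p$-adic, flat and topologically of finite type over $W$.
Such a formal scheme is \emph{regular} if the rings of its affine opens are regular; its generic fiber is then smooth over $K_0$.
We write $S_\eta(\Kb)$ for the $\Kb$-points over $K_0$.
All isocrystals are convergent and relative to $W$, as in \cite{Ogu84}.
A connected scheme is \emph{simply connected} if all its finite \'etale covers split.

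\section{Isocrystals and their fibers}
In this section, we recall the facts on isocrystals that we use, and show how to recognize a morphism from its fibers.

\subsection{Recollections}\label{sub:recall}
Let $Z$ be a $k$-scheme of finite type.
An \emph{enlargement} of $Z$ is a formal scheme $S$ together with a $k$-morphism $S_0\to Z$, where $S_0$ is the reduced special fiber.
An \emph{isocrystal} $\cE$ on $Z$ assigns to each enlargement $S$ a coherent sheaf $\cE_S$ on $S_\eta$, compatibly with pullback.
An \emph{$F$-isocrystal} is an isocrystal with an isomorphism $F^*\cE\simeq\cE$, where $F$ is the absolute Frobenius.
These objects and their morphisms are Zariski local on $Z$.

A point $x\in Z(\kb)$, defined over a finite extension $k'$ of $k$, makes $\Spf(W(k'))$ an enlargement.
The \emph{fiber} $\cE_x$ is the value on this enlargement, tensored with $\Kb$.
If $S$ is any enlargement and $s\in S_\eta(\Kb)$ has reduction $\bar s\in Z(\kb)$, then the fiber of $\cE_S$ at $s$ is canonically $\cE_{\bar s}$.
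We use the following results of Ogus.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Each $\cE_S$ is a vector bundle. If $Z$ is connected, a morphism of isocrystals is determined by its fiber at any one point \cite[\S 2, Thm.\ 4.1]{Ogu84}.
\item\label{O2} If $S_\eta$ is smooth, then $\cE_S$ has a natural integrable connection. If $S$ is smooth over $W$ and $Z=S_k$, then $\cE\mapsto(\cE_S,\nabla)$ is fully faithful \cite[Thm.\ 2.15]{Ogu84}.
\item\label{O3} If $T\to Z$ is proper and surjective, then $\Isoc(Z)$ is equivalent to the category of isocrystals on $T$ with a descent datum on $T\times_ZT$ \cite[Thm.\ 4.6]{Ogu84}; see also \cite{Laz17}.
\end{enumerate}

\begin{lemma}[Pointwise descent]\label{lem:descent}
Let $g\colon T\to Z$ be proper and surjective, and let $\cE,\cG\in\Isoc(Z)$.
A morphism $g^*\cE\to g^*\cG$ whose fiber at $t\in T(\kb)$ depends only on $g(t)$ descends uniquely to $Z$.
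\end{lemma}
\begin{proof}
Its two pullbacks to $T\times_ZT$ agree by \ref{O1}, so \ref{O3} applies.
\end{proof}

For a finite extension $k'/k$, an enlargement of a $k'$-scheme is automatically a formal $W(k')$-scheme, so isocrystals relative to $W$ and to $W(k')$ are the same.
If $V$ is of finite type over $\kb$, an isocrystal on $V$ will mean an isocrystal on a model of $V$ over a sufficiently large $k'$, and likewise for morphisms.
Then \ref{O1} and Lemma~\ref{lem:descent} hold over $\kb$.
In particular, a morphism $\cO^r\to\cO^{r'}$ on $V$ is a locally constant matrix over $K_0^\ur$.

We call $\cE$ \emph{constant} if there is an isomorphism $\beta\colon\cO^r\to\cE$.
If $V$ is connected, we then define the \emph{transport}
\[
\tau_{a,b}=\beta_b\beta_a^{-1}\colon\cE_a\longrightarrow\cE_b\qquad(a,b\in V(\kb)).
\]
It is independent of $\beta$ and satisfies $\tau_{b,c}\tau_{a,b}=\tau_{a,c}$.
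It commutes with pullback to connected schemes and with morphisms of constant isocrystals.

\subsection{Analytic families of linear maps}
Let $\cE,\cG\in\Isoc(Z)$, and let $u=(u_x\colon\cE_x\to\cG_x)_{x\in Z(\kb)}$ be a family of linear maps.
We say that $u$ is \emph{analytic on} an enlargement $S$ if some morphism $\cE_S\to\cG_S$ has fiber $u_{\bar s}$ at every $s\in S_\eta(\Kb)$.
If $S_\eta$ is reduced, this morphism is unique.

For $S=\Spf(A)$, a finite tuple $g=(g_j)$ in $A$ and $N\geq1$, put
\[
S(g;N)=\Spf\bigl(A\langle y_j\rangle/(g_j^N-py_j)\ \text{modulo $p$-power torsion}\bigr).
\]
Its generic fiber is the affinoid domain $\{|g_j|^N\le|p|\}$ of $S_\eta$, and the $g_j$ vanish on its reduced special fiber.
Conversely, a morphism $S'\to S$ such that the $g_j$ vanish on $S'_0$ factors uniquely through $S(g;N)$ for large $N$.

\begin{lemma}\label{lem:reduced}
If $u$ is analytic on every affine enlargement with reduced generic fiber, then $u$ comes from a unique morphism $\cE\to\cG$.
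\end{lemma}
\begin{proof}
Uniqueness is \ref{O1}.
So we may assume that $Z\subset\mathbb{A}^m_k$ is cut out by a tuple $g$ in $W[t_1,\dots,t_m]$.
The enlargements
\[
P_N=\widehat{\mathbb{A}}^m_W(g;N),\qquad Q_N=\widehat{\mathbb{A}}^{2m}_W\bigl(g(t),g(t'),t-t';N\bigr)
\]
have reduced generic fibers.
Hence $u$ defines morphisms on them, compatible with the maps $P_N\to P_{N+1}$ and with the two projections $Q_N\to P_N$.
By lifting coordinates, any affine enlargement $S$ maps to some $P_N$, and any two such maps come from a map to some $Q_N$.
Pulling back from $P_N$ thus gives a well-defined morphism $\cE_S\to\cG_S$, functorial in $S$.
\end{proof}

On a regular formal scheme, a single enlargement is enough.

\begin{proposition}\label{prop:model}
Let $X$ be a regular formal $\cO_K$-scheme and let $Z=X_k$.
If $u$ is analytic on $X$, then $u$ comes from a unique morphism $\cE\to\cG$.
\end{proposition}
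\begin{proof}
We may assume that $X=\Spf(R)$ with $R$ a domain.
Lifting a Noether normalization of $R/p$ gives a finite injection $W\langle r_1,\dots,r_n\rangle\to R$.
As $R$ is Cohen--Macaulay, this map is locally free, say of rank $N$.
Extend $r_1,\dots,r_n$ to topological generators $r_1,\dots,r_m$ of the $W$-algebra $R$.

Let $S=\Spf(A)$ be an enlargement with $S_\eta$ reduced.
It is given by a map $z\colon R\to A/I$, where $I=\sqrt{pA}$.
Choose $e\ge1$ with $I^e\subset pA$, choose lifts $a_j\in A$ of the $z(r_j)$, and put
\[
U=(S\times_WX)\bigl((r_j-a_j)_j;\,eN\bigr).
\]
The two maps $U_0\to X_k$ agree.
So $U$ is an enlargement that maps to both $S$ and $X$, and $u$ is analytic on $U$.
The map $U_\eta\to S_\eta$ is smooth, since $X_\eta$ is smooth.

We claim that it is surjective.
Let $s\in S_\eta(\Kb)$ and let $\varpi=p^{1/e}$.
Let $B$ be the base change of $R$ along the map $W\langle r_1,\dots,r_n\rangle\to\cO_{\Kb}$, $r_j\mapsto a_j(s)$.
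Then $B$ is free of rank $N$ over $\cO_{\Kb}$, and $z$ induces an $\cO_{\Kb}$-algebra map $\psi\colon B\to\cO_{\Kb}/\varpi$ with $\psi(r_j)=a_j(s)$ for all $j\le m$.
Let $y_1,\dots,y_N\colon B\to\cO_{\Kb}$ be the points of $B[1/p]$, listed with multiplicity.
For each $l$, choose an index $j_l$ that maximizes $|a_j(s)-y_l(r_j)|$.
The product $\prod_l(r_{j_l}-y_l(r_{j_l}))$ vanishes in each local factor of $B[1/p]$, hence in $B$.
Applying $\psi$ gives
\[
\prod_{l=1}^N|a_{j_l}(s)-y_l(r_{j_l})|\le|\varpi|.
\]
So for some $l$ we have $|a_j(s)-y_l(r_j)|^{eN}\le|p|$ for all $j$.
This says that $(s,y_l)\in U_\eta(\Kb)$, and proves the claim.

Thus $U_\eta\to S_\eta$ is a faithfully flat map of affinoids, and $U_\eta\times_{S_\eta}U_\eta$ is reduced.
The two pullbacks of $\cE_U\to\cG_U$ to this product agree at every point, so they are equal.
By faithfully flat descent for coherent sheaves on affinoids \cite[Thm.\ 3.1]{BG98}, the family $u$ is analytic on $S$.
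We conclude by Lemma~\ref{lem:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show that the fiber $v(s)\colon\cE_{\bar s}\to\cG_{\bar s}$ depends only on $\bar s$.
Let $s,s'\in X_\eta(\Kb)$ have the same reduction $x$, and choose a finite extension $L\subset\Kb$ of $K_0$ over which both are defined.
Let $E$ and $G$ be the values of $\cE$ and $\cG$ on the enlargement $(\Spf(W(k_L)),x)$.
By assumption, $v(s)$ comes from an $L_0$-linear map $\lambda\colon E\to G$.

The formal scheme $X\otimes_WW(k_L)$ is regular, and $x$ defines a $k_L$-rational point on it.
Let $D$ be the tube of this point.
It is a smooth rigid space over $L_0$ containing $s$ and $s'$.
Its ring of power-bounded functions is the completed local ring at $x$, because that ring is normal \cite[Thm.\ 7.4.1]{dJ95}.
Hence $D$ is connected.
Each affinoid open of $D$ has a model that maps, as an enlargement, to both $X$ and $(\Spf(W(k_L)),x)$.
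This identifies the pullbacks of $\cE_X$ and $\cG_X$ to $D$ with $E\otimes_{L_0}\cO_D$ and $G\otimes_{L_0}\cO_D$, with trivial connections.
Now $v-\lambda$ is a matrix of functions on $D$ that have zero differential and vanish at $s$.
So it is zero, and $v(s')=v(s)$.

Since $X$ is flat, every point of $X_k(\kb)$ is a reduction.
Proposition~\ref{prop:model} therefore shows that $v$ comes from a unique morphism of isocrystals.
This morphism commutes with Frobenius on every fiber, hence everywhere by \ref{O1}.
\end{proof}

\section{Descent along rational curves}
In this section, we prove a descent theorem for projective morphisms of $k$-schemes.
No regularity or flatness is assumed.

\subsection{Constant isocrystals}
We start with a criterion for constancy.

\begin{lemma}\label{lem:malcev}
Let $g\colon T\to V$ be a proper surjective morphism of $\kb$-schemes of finite type, with $V$ simply connected.
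If $\cE$ is an isocrystal on $V$ and $g^*\cE$ is constant, then $\cE$ is constant.
\end{lemma}
\begin{proof}
Choose $\beta\colon\cO^r\xrightarrow{\sim}g^*\cE$.
Then $c(t,t')=\beta_t^{-1}\beta_{t'}$ is an automorphism of $\cO^r$ on $T\times_VT$, hence a locally constant cocycle with values in $\GL_r(K_0^\ur)$.
It takes finitely many values, so they lie in $\GL_r(\Lambda)$ for a finitely generated subring $\Lambda\subset K_0^\ur$.
Form the graph with vertex set $\pi_0(T)$ and edge set $\pi_0(T\times_VT)$, and label its edges by $c$.

Let $\fn$ be a maximal ideal of $\Lambda$.
The field $\Lambda/\fn$ is finite.
Finite \'etale covers satisfy effective descent along proper surjections \cite[IX, 4.12]{SGA1}, so $c$ defines a $\GL_r(\Lambda/\fn)$-torsor on $V$.
This torsor is trivial.
Hence $c(t,t')\equiv h_\fn(t)h_\fn(t')^{-1}$ modulo $\fn$, for some locally constant function $h_\fn$ on $T$.
The product of the labels around any loop of the graph is therefore $1$ modulo $\fn$.
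The maximal ideals of $\Lambda$ have zero intersection, so this product equals $1$.

It follows that $c(t,t')=h(t)h(t')^{-1}$ for some $h\colon\pi_0(T)\to\GL_r(\Lambda)$.
The fiber at $t$ of the trivialization $\beta h$ depends only on $g(t)$, so $\beta h$ descends by Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Families of trees}
A \emph{tree} over a scheme $T$ is a proper flat morphism $C\to T$ whose geometric fibers are connected nodal curves of arithmetic genus $0$.

\begin{proposition}[Transport in families]\label{prop:tree}
Let $T$ be a $k$-scheme of finite type, let $C\to T$ be a tree with sections $a,b$ in its smooth locus, and let $\cE\in\Isoc(C)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For each $t\in T(\kb)$, the restriction $\cE|_{C_t}$ is constant.
\item There is an isomorphism $a^*\cE\to b^*\cE$ whose fiber at each $t$ is the transport $\tau_{a(t),b(t)}$ on $C_t$.
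\end{enumerate}
\end{proposition}
\begin{proof}
A bundle with connection on the projective line in characteristic $0$ is trivial.
By GAGA and \ref{O2}, every isocrystal on $\mathbb{P}^1_{\kb}$ is therefore constant.
Since $C_t$ is simply connected, (i) follows from Lemma~\ref{lem:malcev} applied to its normalization.

For (ii), by Lemma~\ref{lem:reduced} it suffices to show that the transports are analytic on each affine enlargement $S=\Spf(A)$ of $T$.
Deformations of nodal curves over an affine base are unobstructed (cf.\ \cite[\S 1]{DM69}).
So $C\times_TS_0$ lifts to a proper flat formal $S$-scheme $\cC$, and the two sections lift by smoothness.
Then $\cC$ is an enlargement of $C$, and the pullbacks of $\cE_\cC$ along the lifted sections are $(a^*\cE)_S$ and $(b^*\cE)_S$.
Consider the evaluation maps
\begin{equation}\label{eq:eval}
(a^*\cE)_S\longleftarrow M:=\mathrm{H}^0(\cC_\eta,\cE_\cC)\longrightarrow(b^*\cE)_S.
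\end{equation}

Let $s\in S_\eta(\Kb)$ be defined over a sufficiently large finite extension $L$.
The fiber $\cC_s$ over $\cO_L$ is an enlargement of $C_{\bar s}$.
So a trivialization $\beta$ of $\cE|_{C_{\bar s}}$ trivializes $\cE_\cC$ on the curve $\cC_{s,\eta}$.
This curve has $\mathrm{H}^0(\cO)=L$ and $\mathrm{H}^1(\cO)=0$, as its reduction does.
A finite affine cover of $\cC$ computes $R\Gamma(\cC_\eta,\cE_\cC)$ by a bounded complex of flat $A[1/p]$-modules with finitely generated cohomology, so cohomology and base change applies.
It shows that $M$ is finite projective, and that its fiber at $s$ has the basis given by $\beta$.
Both maps in \eqref{eq:eval} are thus isomorphisms, and the resulting map $(a^*\cE)_S\to(b^*\cE)_S$ has fiber $\beta_{b(\bar s)}\beta_{a(\bar s)}^{-1}$ at $s$.
\end{proof}

\subsection{The descent theorem}
Let $V$ be a proper scheme over an algebraically closed field $\Omega$.
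Consider the equivalence relation on $V(\Omega)$ generated by $\mu(0)\sim\mu(\infty)$, for all morphisms $\mu\colon\mathbb{P}^1_\Omega\to V$.
We call $V$ \emph{rationally chain connected} if there is exactly one equivalence class.

\begin{theorem}\label{thm:descent}
Let $\pi\colon Z'\to Z$ be a projective morphism of $k$-schemes of finite type.
Assume that all geometric fibers are rationally chain connected, and that the fibers over $Z(\kb)$ are simply connected.
Then $\pi^*\colon\Isoc(Z)\to\Isoc(Z')$ is an equivalence, and likewise for $F$-isocrystals.
\end{theorem}
\begin{proof}
The fibers of $\pi$ are connected.
So the fiber at $a\in Z'(\kb)$ of a morphism between two pullbacks depends only on $\pi(a)$, and $\pi^*$ is fully faithful by Lemma~\ref{lem:descent}.
Since $\pi^*$ commutes with $F^*$, it remains only to descend a given $\cE\in\Isoc(Z')$.
For this we may assume that $Z$ is affine and $Z'\subset\mathbb{P}^m_Z$.

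\smallskip
\noindent\textit{Step 1: A proper family of chains.}
Let $\mathcal{M}_d$ be the stack of stable maps of degree $d$ from $3$-pointed curves of genus $0$ to the fibers of $\pi$.
It is a proper Artin stack over $Z$ \cite[Thm.\ 2.8, \S 2.5]{AO01}.
Evaluation at the first two marked points gives a proper morphism $\mathcal{M}_d\to Z'\times_ZZ'$.
Every geometric point $(a,b)$ of the target lies in the image for some $d$.
Indeed, if $a=b$ we use a constant map, and otherwise we glue a chain of nonconstant rational curves from $a$ to $b$.
Since $Z'\times_ZZ'$ has finitely many generic points, finitely many $\mathcal{M}_d$ cover it.

A separated Artin stack of finite type over $Z$ admits a proper surjection from a scheme \cite[Thm.\ 1.1]{Ols05}.
We thus obtain a proper surjective morphism of schemes
\[
e=(e_1,e_2)\colon T\longrightarrow Z'\times_ZZ',
\]
a tree $C\to T$, and a $Z$-morphism $C\to Z'$ that restricts to $e_1$ and $e_2$ on two sections in the smooth locus.
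Proposition~\ref{prop:tree} gives an isomorphism $\theta\colon e_1^*\cE\to e_2^*\cE$ whose fiber at $t$ is the transport on $C_t$.

\smallskip
\noindent\textit{Step 2: Constancy on the fibers.}
Let $V$ be the fiber of $\pi$ over a point of $Z(\kb)$, and fix $a\in V(\kb)$.
Let $g\colon T_a\to V$ be the base change of $e$ along $\{a\}\times V\to Z'\times_ZZ'$.
It is proper and surjective.
On $T_a$ the map $e_1$ factors through the point $a$, so $\theta$ shows that $g^*(\cE|_V)$ is constant.
By Lemma~\ref{lem:malcev}, $\cE|_V$ is constant.

\smallskip
\noindent\textit{Step 3: The descent datum.}
By Step 2, transport in the fibers of $\pi$ defines $\tau_{a,b}\colon\cE_a\to\cE_b$ for every $(a,b)\in(Z'\times_ZZ')(\kb)$.
Each $C_t$ maps into a fiber of $\pi$, so $\theta_t=\tau_{e_1(t),e_2(t)}$.
By Lemma~\ref{lem:descent}, $\theta$ descends to an isomorphism $\mathrm{pr}_1^*\cE\to\mathrm{pr}_2^*\cE$ on $Z'\times_ZZ'$ with fibers $\tau_{a,b}$.
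It satisfies the cocycle condition, by \ref{O1} and the identity $\tau_{b,c}\tau_{a,b}=\tau_{a,c}$.
Hence $\cE$ descends to $Z$ by \ref{O3}.
\end{proof}

\section{Modifications of regular schemes}
In this section, we verify the hypotheses of Theorem~\ref{thm:descent} for a normal modification.
Throughout, $S$ is a regular integral noetherian scheme and $P\to S$ is a proper birational morphism with $P$ integral.
Such a morphism is an isomorphism over an open subset whose complement has codimension at least $2$.

\begin{proposition}[Rational chain connectedness]\label{prop:rcc}
Every geometric fiber of $P\to S$ is rationally chain connected.
\end{proposition}
\begin{proof}
Let $\Spec(\Omega)\to S$ be a geometric point with image $x$.
We may assume $n=\dim\cO_{S,x}\ge2$.
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA3}, there is a flat local map from $\cO_{S,x}$ to a complete noetherian local ring $R$ with maximal ideal $\fm_xR$ and residue field $\Omega$.
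The ring $R$ is regular of dimension $n$.
Replace $P$ by its base change to $R$, and let $P_0$ be the closed fiber.
By flatness, there is a nonzero $h\in\fm_R$ that is a nonzerodivisor on $P$, such that $P\to\Spec(R)$ is an isomorphism over $\{h\neq0\}$.

An \emph{arc} is a local map $R\to\Gamma$ to a discrete valuation ring that does not kill $h$ and is an isomorphism on residue fields.
Since $R$ is complete, $\Gamma$ is finite over $R$.
An arc lifts uniquely to $P$, and we call the image of the closed point its \emph{center}.
Every $y\in P_0(\Omega)$ is the center of an arc: take the normalization of a one-dimensional quotient domain of $\widehat{\cO}_{P,y}$ in which $h\neq0$.

A \emph{quadratic transform} of a regular local ring is the local ring at a closed point of the blow-up of its maximal ideal.
Let $B$ be obtained from $R$ by finitely many quadratic transforms.
It is regular of dimension $n$, with residue field $\Omega$.
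A \emph{regular arc} of $B$ is a surjection from $B$ onto a discrete valuation ring that does not kill $h$.
It restricts to an arc of $R$, so it has a center.
It also has a tangent direction in $\mathbb{P}^{n-1}(\Omega)$.
Every direction at which the initial form of $h$ is nonzero occurs in this way, as one sees by dividing by $n-1$ suitable regular parameters.

\smallskip
\noindent\textit{Step 1: The centers of the regular arcs of $B$ lie in one equivalence class $c(B)$.}
Infinitely many directions occur, so it suffices to compare two regular arcs $B/I$ and $B/J$ with different directions.
Then $I+J=\fm_B$, so $B/(I\cap J)=B/I\times_\Omega B/J$ has embedding dimension $2$.
Hence $I\cap J$ contains $n-2$ members of a regular system of parameters.
Both arcs thus factor through a regular two-dimensional quotient $B'$ of $B$, in which $h\ne0$.
The rational map from $\Spec(B')$ to $P$ becomes a morphism $\Sigma\to P$ after finitely many blow-ups of closed points \cite[Tag 0C5H]{Stacks}.
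The reduced closed fiber of $\Sigma$ is a point or a connected union of copies of $\mathbb{P}^1_\Omega$.
Both arcs lift to $\Sigma$, so their centers are equivalent.

\smallskip
\noindent\textit{Step 2: We have $c(B)=c(R)$.}
Let $B_1$ be a quadratic transform of $B$.
Then $\fm_BB_1=tB_1$ for some $t\in\fm_B$ with $t\notin\fm_{B_1}^2$.
A regular arc $B_1\to\Gamma$ with general direction sends $t$ to a uniformizer.
By Nakayama's lemma, $B\to\Gamma$ is then surjective, so it is a regular arc of $B$.
Hence $c(B_1)=c(B)$, and we conclude by induction.

\smallskip
\noindent\textit{Step 3: The center of any arc $R\to\Gamma$ lies in $c(R)$.}
Lifting the arc to successive blow-ups gives quadratic transforms $R=B_0\subset B_1\subset\cdots$ with compatible local maps to $\Gamma$.
Their images $\Gamma_j$ form an increasing chain of submodules of the finite $R$-module $\Gamma$, so $\Gamma_j=\Gamma_{j+1}$ for some $j$.
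The maximal ideal $\fm_{B_j}\Gamma_j=\fm_{B_j}\Gamma_{j+1}$ of $\Gamma_j$ is then principal and nonzero.
So $\Gamma_j$ is a discrete valuation ring, and $B_j\to\Gamma_j$ is a regular arc with the given center.
\end{proof}

\begin{proposition}[Simple connectedness]\label{prop:sc}
Assume that $P$ is normal.
For each $x\in S$, the fiber of $P$ over a separable closure of $k(x)$ is simply connected.
\end{proposition}
\begin{proof}
We may replace $S$ by its strict henselization at $x$; the scheme $P$ remains normal and integral.
Let $U\subset S$ be an open subset over which $P\to S$ is an isomorphism, with complement of codimension at least $2$.
By Zariski--Nagata purity \cite[X, 3.3]{SGA1}, finite \'etale covers of $U$ extend to $S$, so they split.
A finite \'etale cover of $P$ is the normalization of $P$ in its restriction to $U$, so it splits too.
Finally, a proper scheme over a henselian local ring has the same finite \'etale covers as its closed fiber \cite[Tag 0A48]{Stacks}.
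\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $X=\Spf(R)$ with $R$ a regular domain.
Then $X'$ is the $p$-adic completion of the normalization $P$ of the blow-up of $\Spec(R)$ along an open ideal.
The ring $R$ is excellent \cite{Val76}, so $P$ is projective over $R$.
The map $X'_k\to X_k$ is a base change of $P\to\Spec(R)$, and the closed points of $X_k$ have perfect residue fields.
By Propositions~\ref{prop:rcc} and~\ref{prop:sc}, Theorem~\ref{thm:descent} applies.
\end{proof}

\section{The canonical $F$-isocrystal}
In this section, we deduce Theorem~\ref{thm:A}.
We need two known results about smooth proper models: the construction of the $F$-isocrystal on the base of a given model, and the crystalline comparison theorem over a point.

\begin{theorem}[Ogus]\label{thm:ogus}
Let $f\colon Y\to X'$ be a smooth proper morphism of formal $\cO_K$-schemes, with $X'_\eta$ smooth.
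There are an $F$-isocrystal $\cH^i$ on $X'_k$ and a horizontal isomorphism $\cH^i_{X'}\simeq\mathrm{H}^i_\dR(Y_\eta/X'_\eta)$, both compatible with base change.
For $X'=\Spf(\cO_L)$, they are the crystalline cohomology of $Y_{k_L}$ with its Frobenius, and the Berthelot--Ogus isomorphism \cite{BO83}
\begin{equation}\label{eq:BO}
\mathrm{H}^i_\crys(Y_{k_L}/W(k_L))\otimes_{W(k_L)}L\simeq\mathrm{H}^i_\dR(Y_\eta/L).
\end{equation}
\end{theorem}

This is \cite[\S 3]{Ogu84}; see also \cite[\S 3]{Laz16} and \cite[Thm.\ 1.9]{Xu19}.
Horizontality is usually stated for a smooth formal base.
The case above follows by base change to small closed polydiscs around the classical points of $X'_\eta$.

\begin{theorem}[Bhatt--Morrow--Scholze]\label{thm:bms}
Let $Y$ be a smooth proper formal $\cO_L$-scheme, with $L/K$ finite.
Then \eqref{eq:BO} identifies $\mathrm{H}^i_\crys(Y_{k_L}/W(k_L))[1/p]$ with $\mathrm{D}^i(Y_\eta)$, compatibly with Frobenius.
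\end{theorem}

This is \cite[Thm.\ 1.1(i), Thm.\ 14.6]{BMS18}; for the compatibility with \eqref{eq:BO}, see \cite[\S 11]{IIK21}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textit{Existence.}
Let $f\colon Y\to X'$ be a smooth model of $Y_\eta\to X_\eta$.
Any two models of $X_\eta$ are dominated by a common admissible blow-up \cite[Thm.\ 4.1]{BL93}.
After pulling back $f$, we may therefore assume that there is a normal modification $\pi\colon X'\to X$.
The morphism $f$ is proper, because its generic fiber is proper \cite[Thm.\ 3.1]{Lut90}.
Let $\cH^i$ be as in Theorem~\ref{thm:ogus}.
By Theorem~\ref{thm:B}, we have $\cH^i\simeq\pi^*\cE$ for an $F$-isocrystal $\cE$ on $X_k$.
Since $X'_\eta=X_\eta$, we get a horizontal isomorphism
\[
\iota\colon\cE_X\simeq\cH^i_{X'}\simeq\mathrm{H}^i_\dR(Y_\eta/X_\eta).
\]
Every classical point of $X$ lifts to $X'$.
So $(\ast)$ follows from the base change property in Theorem~\ref{thm:ogus} and from Theorem~\ref{thm:bms}.

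\smallskip
\noindent\textit{Canonicity.}
Let $(\cE,\iota)$ and $(\cE',\iota')$ be any pairs satisfying $(\ast)$ for $Y_\eta$ and $Y'_\eta$, and let $g\colon Y'_\eta\to Y_\eta$ be an $X_\eta$-morphism.
The map $v=\iota'^{-1}\circ g^*\circ\iota$ is horizontal.
At a classical point $s$, the map $g_s^*$ restricts to a Frobenius equivariant map $\mathrm{D}^i(Y_s)\to\mathrm{D}^i(Y'_s)$.
By $(\ast)$ and Theorem~\ref{thm:C}, the map $v$ comes from a unique morphism $\cE\to\cE'$ of $F$-isocrystals.
By uniqueness, these morphisms respect composition.
This proves (ii), and the case $g=\mathrm{id}$ proves (i).

Finally, let $X_1\to X$ be a morphism of regular formal $\cO_K$-schemes.
Some admissible blow-up of $X_1$ maps to $X'$, so the pulled back family has analytically good reduction.
The pullback of $(\cE,\iota)$ satisfies $(\ast)$, and (iii) follows from (i).
\end{proof}

\begin{remark}[Dependence on the local system]
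As in \cite{Guo26}, the $F$-isocrystal depends only on the \'etale local system.
Indeed, by the relative de Rham comparison \cite[Thm.\ 8.8]{Sch13}, a morphism $R^if_{\eta,*}\mathbb{Q}_p\to R^jf'_{\eta,*}\mathbb{Q}_p$ induces a horizontal map of Gauss--Manin connections.
Its fiber at a classical point is $\mathrm{D}_\dR$ of the map on stalks \cite[Thm.\ 3.9]{LZ17}, and so respects $\mathrm{D}_\crys$.
By Theorem~\ref{thm:C}, it comes from a unique morphism $\cE^i(Y_\eta)\to\cE^j(Y'_\eta)$.
\end{remark}

\end{document}
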